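\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\widetilde X}
\newcommand{\Aff}{\mathrm{Aff}}

\begin{document}

\title{A characterization of Oeljeklaus--Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nilpotent covering of a compact complex manifold of dimension $n$
carries at most $n-1$ independent positive pluriharmonic functions.
We show that the bound is attained exactly by the modifications of
Inoue surfaces and of Oeljeklaus--Toma manifolds with one complex
place. This extends a theorem of Brunella to every dimension.
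\end{abstract}

\maketitle

Call pluriharmonic functions $F_1,\dots,F_r$ {\it independent} if
$\partial F_1\wedge\dots\wedge\partial F_r\not\equiv0$, and call a
covering {\it nilpotent} if it is connected and Galois with nilpotent
group. Our purpose is to prove the following result.

\begin{theorem}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$.
A nilpotent covering of $X$ carries at most $n-1$ independent positive
pluriharmonic functions. Some nilpotent covering carries $n-1$ of them
if and only if there is a bimeromorphic holomorphic map $X\to Y$, where
$Y$ is an Inoue surface if $n=2$, and an Oeljeklaus--Toma manifold of
type $(n-1,1)$ if $n\ge3$.
\end{theorem}

These manifolds were introduced in \cite{O-T}. Let $\K$ be a number
field with $s\ge1$ real places and one complex place, and let
$\mathcal O^{*,+}$ be the group of totally positive units of its ring
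of integers $\mathcal O$. Through the embeddings of $\K$, the group
$\K\rtimes\mathcal O^{*,+}$ acts affinely on $\HH^s\times\C$. By an
{\it Oeljeklaus--Toma manifold of type $(s,1)$} we mean the quotient
by a subgroup commensurable with $\mathcal O\rtimes\mathcal O^{*,+}$.
(In \cite{O-T} the subgroup has the form $\mathcal O\rtimes U$; each of
our quotients is finitely covered by one of those.) For $s=1$ these are
the Inoue surfaces $S_M$. On these manifolds, and on all Inoue surfaces
\cite{Ino}, the imaginary parts of the coordinates of $\HH^s$ are
defined on an abelian covering. This gives the ``if'' part of the
theorem.

Brunella \cite{Br1}, answering a question of Chiose and Toma
\cite{C-T}, proved that {\it a compact connected surface of algebraic
dimension $0$ is a possibly blown up Inoue surface, provided that an
infinite cyclic covering carries a nonconstant positive pluriharmonic
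function which the covering group multiplies by constants}. The later
developments \cite{Br2} \cite{A-D} also concern surfaces. In that
dimension the subject is now covered by the solution of the global
spherical shell conjecture \cite{Ope} \cite{Li}, which we do not use.
Thus the new content of Theorem \ref{main} lies in dimension $n\ge3$.
There is no hypothesis on the algebraic dimension, on automorphy, or on
the locus where the functions become dependent. A characterization of
another kind, among locally conformally K\"ahler solvmanifolds, is
given in \cite{Kan}.

As in \cite{Br1}, the functions define a singular foliation by curves,
whose generic leaves turn out to be planes or cylinders. Brunella then
controls the singularities through the theory of class VII surfaces,
which has no counterpart in higher dimension. We show instead, by an
integral estimate valid for arbitrary singularities, that the
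uniformization of the leaves varies holomorphically. This produces a
Hausdorff leaf space with a proper Lie group action, from which we
recover the number field.

An Oeljeklaus--Toma manifold of type $(s,1)$ has no proper subvariety
of positive dimension \cite{O-V}, and a nontrivial modification of a
manifold contracts a divisor. Hence:

\begin{corollary}
For $n\ge3$, the Oeljeklaus--Toma manifolds of type $(n-1,1)$ are
exactly the compact connected complex $n$-folds without divisors having
a nilpotent covering with $n-1$ independent positive pluriharmonic
functions.
\end{corollary}

One cannot replace $n-1$ by $n-2$, as products with a curve show. Nor
can one replace ``nilpotent'' by ``metabelian'', because compact curves
of genus at least $2$ have metabelian coverings with nonconstant
bounded harmonic functions \cite{L-S}. We do not know whether, for
$n\ge3$, arbitrary coverings may be allowed when $X$ has algebraic
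dimension $0$.

\section{Preliminary constructions}

We fix a hermitian form $\omega$ on $X$ and lift it to all coverings.
The letters $C,c$ denote positive constants. A function $F$ on a Galois
covering is {\it automorphic} if $F\circ\gamma=\chi(\gamma)F$ for a
character $\chi$. The first lemma follows a classical argument of
Margulis \cite{Mar}; see also \cite{L-S}.

\begin{lemma}
If a nilpotent covering carries $r$ independent positive pluriharmonic
functions, then it carries $r$ independent automorphic ones.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the cone of positive pluriharmonic functions. By
Harnack's inequality $F(p)\le C^{d(p,p')}F(p')$ for $F\in\mathcal P$.
So $\mathcal P$ has a compact base and is the closed convex hull of its
extremal rays. Let $F$ be extremal and let $\gamma$ be central in the
covering group. Then $d(p,\gamma p)$ is bounded, so
$F\circ\gamma\le CF$, and therefore $F\circ\gamma=\lambda F$. If
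moreover $\gamma=[a,b]$, then $\gamma^{k^2}=[a^k,b^k]$ moves a given
point by $O(k)$, whence $\lambda=1$.

Thus, unless the group is abelian, the last nontrivial term of its
lower central series acts trivially on $\mathcal P$. By induction we may
assume that the group is abelian, and then all extremal functions are
automorphic. At each point their differentials span the same space as
those of all elements of $\mathcal P$.
\end{proof}

Let then $y_1,\dots,y_s$ be independent, positive, pluriharmonic and
automorphic, with characters $\chi=(\chi_1,\dots,\chi_s)$. On the
universal covering there are holomorphic functions $w_j=x_j+iy_j$. Their
monodromy is a subgroup $\Gamma\subset\Aff^s$, where $\Aff$ is the group
of increasing affine maps of $\R$, acting simply transitively on $\HH$.
On the corresponding $\Gamma$-covering $\X$ we get an equivariant map
$$w=(w_1,\dots,w_s):\X\longrightarrow\HH^s .$$
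The forms $dx_j/y_j$ and $dy_j/y_j$ descend to $X$. Put
$$\omega_j=d(dx_j/y_j)=dx_j\wedge dy_j/y_j^2,\qquad
\nu=\omega_1\wedge\dots\wedge\omega_s .$$
The form $\nu$ is exact, semipositive and not identically zero, so
$s<n$. This is the first assertion of Theorem \ref{main}. From now on
$s=n-1$.

\begin{lemma}\label{group}
The characters $\chi_j$ are distinct, and no projection of $\Gamma$ to
a factor $\Aff$ lies in a one-parameter subgroup. There is
$\gamma_0\in\Gamma$ such that the numbers $\chi_j(\gamma_0)$ are distinct
and less than $1$.
\end{lemma}

\begin{proof}
If $\chi_i=\chi_j$, let $\lambda$ be the maximum of $y_i/y_j$ on $X$.
Then $y_i-\lambda y_j\equiv0$ by the maximum principle, so $i=j$. If the
$j$-th projection lay in a one-parameter subgroup, then $y_j$ or some
$\arg(w_j-a)$, $a\in\R$, would be a nonconstant pluriharmonic function
on $X$.

Suppose that the real span of $\log\chi(\Gamma)$ misses the open
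negative orthant. Then $\sum a_j\log\chi_j=0$ for some $a_j\ge0$, not all
zero. The function $-\sum a_j\log y_j$ is plurisubharmonic on $X$ with
nonzero Levi form, which is absurd. So the conditions required of
$\log\chi(\gamma_0)$ define a nonempty open cone in the span, and such a
cone meets $\log\chi(\Gamma)$.
\end{proof}

We give $\HH^s$ the product Poincar\'e metric. Put
$J=dw_1\wedge\dots\wedge dw_s$. Its norm $|J|$, measured with that metric
and with $\omega$, is a function on $X$. Let $Z$ be its zero set, in $X$
or in $\X$. Outside $Z$, the lift orthogonal to the fibers of a unit
vector of $\HH^s$ has length at most $C/|J|$.

Write $Q_t=w^{-1}(t)$. A {\it leaf} is a connected component of $Q_t$,
where $t$ is a regular value. Leaves are closed smooth curves in $\X$.
They inject into $X$, and by Sard's theorem they fill a set of full
measure. The critical values, however, may be dense.

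Choose finitely many pairs of concentric coordinate balls
$O_i\Subset O_i'$ in $\X$, with coordinates defined near
$\overline{O'_i}$, such that the translates of the $O_i$ cover $\X$. We
use two standard facts \cite{D-M} \cite{Y-C}. First, in a bounded
subanalytic family of sets of dimension at most $d$, the number of
components and the $d$-volume are uniformly bounded. Second, a bounded
subanalytic map has a subanalytic section over its image. In particular,
for regular $t$, the curves $Q_t\cap O_i'$ have bounded area and a
bounded number of components. Their Euclidean total curvature is bounded
too, as one sees by lifting them by the Gauss map.

\begin{lemma}\label{kappa}
Let $\kappa_i(t)$ be the maximum of $|J|^{-2}$ on
$Q_t\cap\overline{O'_i}$, or $0$ if this set is empty. Then
$\int\kappa_i\,\nu<\infty$.
\end{lemma}

\begin{proof}
We may use Euclidean norms. Choose subanalytically in each fiber a point
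where the maximum is attained. These points form a set of finite
$2s$-volume. The real Jacobian of $w$ on any real $2s$-plane is at most
$C|J|^2$, so the area formula gives the result.
\end{proof}

\section{The structure of the generic leaves}

\begin{proposition}\label{parabolic}
Almost every leaf is isomorphic to $\C$ or to $\C^*$.
\end{proposition}

We first exclude compact leaves, and then hyperbolic ones.

\begin{lemma}\label{noncompact}
No leaf is compact.
\end{lemma}

\begin{proof}
The compact components of fibers of $w$ which avoid $Z$ fill an open
subset of $X$. It is a fiber bundle over a manifold $N_c$ on which $w$
gives local coordinates. On $N_c$ the volume form $\nu$ has the bounded
primitive $(dx_1/y_1)\wedge\omega_2\wedge\dots\wedge\omega_s$. Let $m$ be
the area of a fiber, let $\delta$ be the minimum of $|J|^2$ on it, and
put $\Psi=m-\log\delta$.

The function $\Psi$ is an exhaustion of $N_c$. Indeed, take fibers on
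which $\Psi$ is bounded. The component through a limit point stays in a
compact subset of $X\setminus Z$ and has finite area, so it is compact.

Differentiating along orthogonal lifts, we find that $|dm|$ is at most
the fiber integral of $C|J|^{-1}\omega$, and that $|d\delta|\le C$.
Therefore
$$\int_{N_c}|d\Psi|\,\nu\le C\int_X|J|^{-1}\omega\wedge\nu
+C\sum_i\int\kappa_i\,\nu<\infty .$$
If $\phi\ge0$ is a cut-off function on $\R$ equal to $1$ near $0$,
Stokes' theorem gives $\int\phi(\Psi/R)\,\nu=O(1/R)$. Hence $N_c$ is
empty.
\end{proof}

The next lemma replaces the results of Lamari \cite{Lam} used in
\cite{Br1}.

\begin{lemma}\label{hodge}
Let $\theta$ be a smooth closed real $(1,1)$-form on $X$, and let
$\lambda$ be a bounded measurable function on $X$, constant on leaves.
Then $\int_X\lambda\,\theta\wedge\nu=0$.
\end{lemma}

\begin{proof}
Call {\it slices} the components of the regular fibers of
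$(w_2,\dots,w_s)$. They are closed smooth surfaces in $\X$. Put
$\nu'=\omega_2\wedge\dots\wedge\omega_s$. Using a partition of unity on
$X$ and Fubini's theorem, we may integrate by parts along leaves against
$\nu$, and along slices against $\nu'$.

Consider the Hilbert space of real $(1,1)$-forms along the slices which
are defined on $X$ and square integrable for $\omega^2\wedge\nu'$. Write
$a=a^++a^-$, with $a^+$ a multiple of $\omega$ and $a^-$ primitive. With
a suitable normalization, the pairing
$\langle a,b\rangle=\int_Xa\wedge b\wedge\nu'$ satisfies
$\langle a,a\rangle=\|a^+\|^2-\|a^-\|^2$.

Let $\mathcal N$ be spanned by the forms $dd^cu$, with
$u\in C^\infty(X)$, and $\mu\,\omega_1$, with $\mu$ bounded, measurable
and constant on slices. Integration by parts shows that
$\langle\theta,\mathcal N\rangle=0$ and that
$\mathcal N+\R\lambda\omega_1$ is totally isotropic. On this last space
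$\|a\|^2=2\|a^+\|^2$. So it suffices to prove that
$\{a^+:a\in\mathcal N\}$ is dense among the multiples of $\omega$, for
then $\lambda\omega_1\in\overline{\mathcal N}$.

Let $f\omega$ be orthogonal to $\mathcal N$. On almost every slice $f$
solves the scalar elliptic equation $dd^c(f\omega)=0$. Hence it is
smooth there, and $dd^c(|f|\omega)\ge0$ by Kato's inequality. The total
mass of this measure against $\nu'$ is zero, by integration by parts.
Thus $|f|$ is also a solution, and by the strong maximum principle $f$
has constant sign on almost every slice. Taking $\mu=\mathrm{sign}f$ we
get $\int|f|\,\omega\wedge\nu=0$, so $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parabolic}]
We adapt the foliated Gauss--Bonnet argument of \cite{Ghy} \cite{Br1}.
Define a metric $g$ along the leaves by $g\wedge\nu=\omega^n$. In a chart,
let $\xi$ be the holomorphic vector field whose contraction with the
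coordinate volume form is $J$. Then $|\xi|_g^2=e^\varphi$, where
$\varphi$ is smooth even along $Z$, and the forms $dd^c\varphi$ glue to a
closed form $\theta$ on $X$.

Let $H$ be the union of the hyperbolic leaves and $e^ug$ their Poincar\'e
metric. It is measurable, being upper semicontinuous. We normalize it so
that $dd^cu+\theta=e^ug$ along the leaves. The local flows of the fields
$\xi$ give discs of uniform size in the leaves, so $u\le C$ by the
Schwarz lemma.

Let $\phi_k$ be smooth, convex, constant below $-k-1$ and of slope $1$
above $-k$. Then $\phi_k(u)$ is bounded and
$dd^c\phi_k(u)\ge\phi_k'(u)(e^ug-\theta)$. Integration by parts gives
$\int_H\phi_k'(u)(e^ug-\theta)\wedge\nu\le0$. Letting $k\to\infty$ and
using Lemma \ref{hodge}, we obtain
$\int_He^ug\wedge\nu\le\int_H\theta\wedge\nu=0$. So $H$ has measure zero,
and Lemma \ref{noncompact} concludes the proof.
\end{proof}

\section{The variation of the leaves}

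A {\it box} over a ball $U\subset\HH^s$ is an open set
$W\Subset\X\setminus Z$ with coordinates $(w,v):W\simeq U\times\D$ which
extend to a neighbourhood of $\overline W$. Let $T:U\to W$ be the section
$v=0$. The component $Q$ of $w^{-1}(U)$ containing $W$ is called a
{\it block}.

For almost every $t\in U$, the leaf $L_t$ through $T(t)$ has a unique
injective meromorphic function $f_t=1/v+O(v)$. By Koebe's theorem
$|f_t|\le2$ on $L_t\setminus W$. The following statement is an analogue
of Nishino's rigidity theorem \cite{Nis}, in which the compactness of $X$
takes the place of the Stein hypothesis.

\begin{proposition}\label{holo}
For almost every $t\in U$ we have $Q\cap Q_t=L_t$. There is a holomorphic
map $f:Q\to\mathbb P^1$ whose restriction to almost every $L_t$ is $f_t$.
\end{proposition}

We approximate $f_t$ by solutions of a coercive equation. For
$0<\varepsilon\le1$ and functions $u,u'$ on a regular fiber $Q_t$, put
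$$e(u,u')=du\wedge*du'+\varepsilon^2uu'\,\omega,\qquad e(u)=e(u,\bar u).$$
Since $Q_t$ is complete, test functions are dense in the Sobolev space
$H^1(Q_t)$. Let $\rho$ be a smooth $2$-form with compact support in $\D$
and zero integral, transported to $Q_t\cap W$ by $v$. Define
$u_t\in H^1(Q_t)$ by
\begin{equation}\label{weak}
\int_{Q_t}e(u_t,\phi)=\int_{Q_t}\phi\,\rho\qquad
\text{for all }\phi\in H^1(Q_t).
\end{equation}
Poincar\'e's inequality gives
$|\int\phi\rho|\le C\|d\phi\|_{L^2(Q_t\cap W)}$. Hence
$\int e(u_t)\le C$, uniformly in $t$ and $\varepsilon$.

Fix $r>0$ smaller than the distances from $O_i$ to $\partial O'_i$. For
$p\in Q_t$, let $\kappa(p)$ be the supremum of $|J|^{-2}$ over the points
of $Q_t$ within distance $r$ of $p$. This function is $\Gamma$-invariant,
and $\kappa\le\kappa_i\circ w$ on $O_i$.

\begin{lemma}\label{ui}
Uniformly in $\varepsilon$,
$$\lim_{M\to\infty}\int_U\Big(\int_{Q_t\cap\{\kappa>M\}}
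\kappa\,e(u_t)\Big)\nu(t)=0 .$$
\end{lemma}

\begin{proof}
We use mass transport: cover $\X$ by the sets $\gamma O_i$, and bring
each of them back to $O_i$. The integral is then at most
$$\sum_i\int_{\{\kappa_i>M\}}\kappa_i(t)\Big(\sum_{\gamma t\in U}
\int_{Q_t\cap O_i}e(u^\gamma)\Big)\nu(t),\qquad
u^\gamma=u_{\gamma t}\circ\gamma .$$
By Lemma \ref{kappa} it suffices to bound the inner sum uniformly. We may
discard the boundedly many $\gamma$ for which $\gamma^{-1}W$ meets $O'_i$,
and consider any finite set of the remaining ones. The function
$u=\sum c_\gamma u^\gamma$ solves $\Delta u=\varepsilon^2u$ on
$Q_t\cap O_i'$. Since the sets $\gamma^{-1}W$ have bounded overlap,
\eqref{weak} gives
\begin{equation}\label{bessel}
\int_{Q_t}e(u)\le C\sum|c_\gamma|^2 .
\end{equation}

Divide $O_i'\setminus O_i$ into a large fixed number of concentric shells
of equal width. In one of them $Q_t$ has small total curvature. By the
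Choi--Schoen estimate for minimal surfaces \cite[Ch. 2]{C-M}, its second
fundamental form is uniformly bounded in the middle third of that shell.
Cut $Q_t$ transversally by a sphere near the middle. The intersection
$\Sigma$ consists of boundedly many circles, of bounded total length.
Around each point of $\Sigma$, the curve contains a graph of bounded
slope over a disc of fixed radius. Interior elliptic estimates and
\eqref{bessel} give $|du|^2\le C\sum|c_\gamma|^2$ on $\Sigma$. Hence
$\sum_\gamma|du^\gamma|^2\le C$ on $\Sigma$.

The sum to be bounded is the trace of the hermitian form
$(c_\gamma)\mapsto\int_{Q_t\cap O_i}e(u)$. Consider the subspace on which
$*du$ has zero integral over every circle of $\Sigma$. There we may
subtract from $\bar u$ a constant on each circle, and so
$$\int_{Q_t\cap O_i}e(u)\le\int_\Sigma\bar u*du\le C\int_\Sigma|du|^2 .$$
Thus the trace on this subspace is bounded. Its orthogonal complement has
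bounded dimension, and there \eqref{bessel} applies.
\end{proof}

\begin{lemma}\label{differential}
Extend $f_t$ by zero to $Q_t\setminus L_t$. Then $df_t$ agrees almost
everywhere with a meromorphic relative $1$-form on
$w^{-1}(U)\setminus Z$.
\end{lemma}

\begin{proof}
Let $\phi_0(v)$ be a radial cut-off function in $\D$, equal to $1$ near
$0$. Take for $\rho$ the form $d*d(\phi_0/v)$, extended by zero at the
origin. The function $u^0_t=f_t-\phi_0/v$ satisfies $-d*du_t^0=\rho$. It
extends smoothly to the compactified leaf, so $du_t^0$ is an $L^2$ limit
of differentials of test functions. Now $u_t$ minimizes
$\|du-du_t^0\|^2+\varepsilon^2\|u\|^2$. Hence, for almost every $t$,
\begin{equation}\label{limit}
\|du_t-du_t^0\|+\varepsilon\|u_t\|\longrightarrow0\qquad
(\varepsilon\to0).
\end{equation}

Let $W'$ be a second box over $U$, either equal to $W$ or with closure
disjoint from $\overline W$. We may shrink $U$ and $W$, so such boxes
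suffice to test the assertion near every point. Let $\rho'$ be any form
of zero integral in $W'$ as above, and let $u'_t$ be the corresponding
solution. Put
$$R(t)=\int_{Q_t}u_t\,\rho'=\int_{Q_t}u'_t\,\rho .$$
As $\varepsilon\to0$, $R$ converges boundedly to
$R_0(t)=\int u^0_t\rho'$. It suffices to prove that $\bar\partial R_0=0$
as a distribution. We do this by a variational formula of Rauch type,
keeping $\varepsilon$ fixed at first.

Fix $j$. Let $\xi$ be a smooth $(1,0)$-field on $w^{-1}(U)\setminus Z$
which lifts $\partial/\partial w_j$. We take it to be the coordinate
field on $W$ and $W'$, and the orthogonal lift outside small
neighbourhoods of them. The derivatives of $w$ are bounded over $U$, and
the least singular value of $dw$ is at least $c|J|$. Hence
$|\nabla^k\xi|\le C|J|^{-1-k}$ for $k\le2$.

For small $h\in\C$, write $t+h$ for the translate of $t$ in the $j$-th
variable, and let $\Phi_h$ be the time one flow of $h\xi+\bar h\bar\xi$.
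We work over a relatively compact part of $U$. If $C_0$ is large,
$\Phi_h$ is defined on $Q_t\cap\{|J|^2\ge C_0|h|\}$ and embeds this set
in $Q_{t+h}$, distorting lengths and $|J|$ by a factor at most $2$. Its
Beltrami coefficient is $h\,\bar\partial\xi|_{Q_t}+O(|h|^2|J|^{-4})$. So
the pull-back $e_h$ of $e$ satisfies
\begin{multline}\label{rauch}
(e-e_h)(a,b)=h\,\beta(\partial a,\partial b)
+\bar h\,\bar\beta(\bar\partial a,\bar\partial b)\\
+O\big(|h|^2|J|^{-4}|da||db|+\varepsilon^2|h||J|^{-2}|ab|\big).
\end{multline}
Here $\beta$ is a constant multiple of $\bar\partial\xi|_{Q_t}$. Thus
$|\beta|\le C|J|^{-2}$, and $\beta=0$ on $W$.

Let $\psi=\min(1,d/r')$, where $d$ is the distance in $Q_t$ to
$\{|J|^2\le C_0|h|\}$. We fix $r'<r/2$ so small that $\psi=1$ on $W$ and
$W'$ for small $h$. Put $\tilde u=u'_{t+h}\circ\Phi_h$. Applying
\eqref{weak} on $Q_t$ and on $Q_{t+h}$ we get
$R(t+h)=\int e(u_t,\psi\tilde u)$ and $R(t)=\int e_h(\psi u_t,\tilde u)$.
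Therefore
$$R(t+h)-R(t)=\int\psi\,(e-e_h)(u_t,\tilde u)
+O\Big(\int_{\{d\psi\ne0\}}|u_t||d\tilde u|+|\tilde u||du_t|\Big).$$

We estimate the terms in $L^1$ with respect to $t$, using the
Cauchy--Schwarz inequality and Lemma \ref{ui} for $u$ and $u'$. On
$\{d\psi\neq0\}$ and on its image under $\Phi_h$ we have
$\kappa\ge c/|h|$, so the last term is $o(|h|)$. On the support of $\psi$
we have $|h||J|^{-2}\le\min(1,|h|\kappa)$, so the first error term in
\eqref{rauch} also contributes $o(|h|)$.

For fixed regular $t$, the forms $\psi\,d\tilde u$ are bounded in $L^2$.
They converge weakly to $du'_t$ as $h\to0$, by uniqueness in
\eqref{weak}. Truncating $\kappa$ by Lemma \ref{ui}, we deduce that
$\int\psi\beta(\partial u_t,\partial\tilde u)$ converges in $L^1$ to
$\int\beta(\partial u_t,\partial u'_t)$.

Now combine the increments $h$ and $ih$, with $h$ real, so as to obtain
$\partial R/\partial\bar t_j$ in the limit. The terms containing $\beta$
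cancel. The two remaining terms show that $\partial R/\partial\bar t_j$
is a measure of mass at most
$$C\Big(\int_U\Big(\int_{Q_t\setminus W}\kappa|\bar\partial u_t|^2
+\varepsilon^2\int_{Q_t}\kappa|u_t|^2\Big)\nu(t)\Big)^{1/2},$$
with $C$ independent of $\varepsilon$. Since $u^0_t$ is holomorphic
outside $W$, this tends to $0$ with $\varepsilon$, by \eqref{limit} and
Lemma \ref{ui}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holo}]
The form given by Lemma \ref{differential} is not identically zero on the
connected manifold $Q\setminus Z$. So it is nonzero almost everywhere,
which is the first assertion.

By integration and by their normalization, the $f_t$ define a meromorphic
function $f$ on $W$. For $a\in\D\setminus\{0\}$ let $f_a(t)$ be its value
at $v=a$. Apply Lemma \ref{differential} also to a box centered on
$\{v=a\}$, and divide the two relative forms. We find that $(f-f_a)^2$ is
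meromorphic on $Q\setminus Z$. Subtracting two such expressions, we see
that $f$ is meromorphic there. Being bounded outside $W$, it is
holomorphic outside $T(U)$ and extends across $Z$.
\end{proof}

\section{The structure of the leaf space}

By Proposition \ref{holo}, the part of a block lying over a smaller ball
is connected, so it is again a block. Two blocks over the same ball are
equal or disjoint. Hence the germs of blocks over points of $\HH^s$ form
a Hausdorff complex manifold $B$, \'etale over $\HH^s$.

Let $\X^*\supset\X\setminus Z$ be the union of all blocks, and let $X^*$
be its image in $X$. There is a holomorphic map
$$\pi:\X^*\longrightarrow B,$$
which is a surjective submersion outside $Z$. In particular $B$ is
connected. We regard the base $U$ of a block $Q$ as an open subset of
$B$, so that $Q=\pi^{-1}(U)$. We do not yet know that $X^*=X$, nor that
$B$ is complete.

As in the theory of nonsingular Riemannian foliations \cite{Mol}, we
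introduce the closure $G$ of $\Gamma$ in the isometry group of $B$. It is
a Lie group acting properly. Its elements cover elements of $\Aff^s$, so
the action is free and $G\to\Aff^s$ has discrete kernel. Connected Lie
subgroups of $\Aff^s$ are diffeomorphic to Euclidean spaces, so the
identity component $G^0$ embeds in $\Aff^s$. Let $\Gamma_0$ be the
intersection of $\Gamma$ and $G^0$ in $G$. It is normal in $\Gamma$ and
dense in $G^0$. Put $N=B/G$, and let $q:X^*\to N$ be the map induced by
$\pi$. Its fibers are
$$M_b=\pi^{-1}(G^0b)/\Gamma_0,\qquad b\in B .$$

\begin{lemma}\label{proper}
The map $q$ is proper, and $\Gamma_0$ is finitely generated. There is a
nonempty set $I\subset\{1,\dots,s\}$ such that
$V\subset G^0\subset\Aff^I$, where $V=\R^I$ is the group of translations
of the variables $x_j$, $j\in I$.
\end{lemma}

\begin{proof}
Suppose that $p_k\in\X^*$ tends to $p\in\X$ and that $q(p_k)$ converges.
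There are $\gamma_k\in\Gamma$ such that $\pi(\gamma_kp_k)$ tends to the
center of the base $U$ of a block $Q$. If $O$ is a small connected
neighbourhood of $p$, then for large $k$ the set $\gamma_kO$ meets $Q$
and lies over $U$. So it lies in $Q$, and $p\in\X^*$. This proves
properness.

It follows that, for a small ball $U\subset B$, the connected set
$\pi^{-1}(G^0U)$ is covered by the $\Gamma_0$-translates of a compact
set. Hence $\Gamma_0$ is finitely generated. Also $G^0\ne1$, because the
leaves are not compact.

Let $I$ be the set of factors on which $G^0$ acts nontrivially, and let
$j\in I$. Take $\xi\in\mathrm{Lie}(G)$ with $\xi_j\ne0$. By Lemma
\ref{group}, for some $\gamma$ the infinitesimal translation
$\mathrm{Ad}(\gamma)\xi-\xi$ has nonzero $j$-th component. The
translations in $\mathrm{Lie}(G)$ form a $\Gamma$-invariant subspace of
$\R^s$. It is a coordinate subspace, since the $\chi_j$ are distinct. So
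it is $\R^I$.
\end{proof}

\begin{lemma}\label{ends}
Let $Q$, $U$, $f$ be as in Proposition \ref{holo}. There are holomorphic
functions $\alpha_1,\alpha_2$ on $U$, possibly equal, such that
$f(L_t)=\mathbb P^1\setminus\{\alpha_1(t),\alpha_2(t)\}$ for almost
every $t$. Moreover $\min_i|f-\alpha_i\circ\pi|$ tends to $0$ at
infinity, over every compact subset of $U$.
\end{lemma}

\begin{proof}
Let $p_k\in Q$ go to infinity, with $\pi(p_k)$ converging in $U$. By Lemma
\ref{proper} we may assume that $p_k=\gamma_kp'_k$, where $p'_k$ converges
in $\X^*$ and $\gamma_k\to g\in G$. By Montel's theorem we may also assume
that $f\circ\gamma_k$ converges on $\pi^{-1}(g^{-1}U)$.

The sets $f(L_t\setminus W)$ have bounded area, so the leafwise Dirichlet
integral of $f$ on $Q\setminus W$ is finite. The limit is therefore
constant on leaves, and has the form $\alpha\circ g\circ\pi$ with $\alpha$
holomorphic on $U$. In particular $f(p_k)-\alpha(\pi(p_k))\to0$.

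Let $t$ be generic, and let $\tau$ be a section of $\pi$ near $g^{-1}t$.
The points $\gamma_k\tau(\gamma_k^{-1}t)$ go to infinity in $L_t$, so
$\alpha(t)\notin f(L_t)$. By Proposition \ref{parabolic} at most two
functions $\alpha$ can arise. Taking all $p_k$ in one leaf, we see that
they account for all the omitted values.
\end{proof}

Since $B$ is connected, either $\alpha_1\equiv\alpha_2$ for every block
or this holds for none. We speak of the {\it planar} and the
{\it cylindrical} case. In both we shall prove that $G^0=V$ and then
apply the criterion below.

Assume for the rest of this section that $G^0=V$. Then $\Gamma_0$ is free
abelian. Let $E$ be the kernel of $\Gamma_0\otimes\R\to V$; it is nonzero
because $\Gamma_0$ is dense. Conjugation gives a representation $\sigma$
of $\Gamma$ on $E$, with
\begin{equation}\label{det}
|\det\sigma|=\prod\nolimits_{j\in I}\chi_j^{-1}.
\end{equation}

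The $\Q$-algebra generated by the diagonal action of $\Gamma$ on $V$ acts
faithfully on $\Q\Gamma_0$. It is thus finite dimensional, commutative
and reduced, hence semisimple. So there are an equivariant $\Q$-linear
retraction $V\to\Q\Gamma_0$ and an equivariant projection
$\Gamma_0\otimes\R\to E$. Apply their composition to the $I$-components
of the translation part of $\gamma$. This gives a cocycle
$\zeta(\gamma)\in E$, and $a\mapsto(a,\zeta(a))$ embeds $\Gamma_0$ as a
lattice in $V\times E$. By density of $\Gamma_0$ in $V$, for every
$\epsilon>0$ the set $\{\zeta(a):a\in\Gamma_0,\ |a|<\epsilon\}$ is
{\it relatively dense}, that is, within bounded distance of every point
of $E$. The same holds for subgroups of finite index.

A partition of unity gives a smooth map $\zeta:\X\to E$ with
$\zeta\circ\gamma=\sigma(\gamma)\zeta+\zeta(\gamma)$. Finally put
$y_I=\prod_Iy_j$, $dx_I=\bigwedge_Idx_j$ and
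$$\Omega=\omega\wedge dx_I/y_I,\qquad m(b)=\int_{M_b\setminus Z}\Omega .$$
The form $\Omega$ is smooth on $X$ and is a volume form on
$M_b\setminus Z$, which it orients.

\begin{proposition}\label{criterion}
Suppose that $G^0=V$ and that $m\ge c>0$ almost everywhere. Then
$V=\R^s$. If moreover $\chi(\Gamma)$ is discrete, then $X^*=X$,
$B=\HH^s$, $\Gamma_0=\ker\chi$, and $\chi(\Gamma)$ is a lattice in
$\R_+^s$.
\end{proposition}

\begin{proof}
The forms $dy_j/y_j$ (all $j$) and $dx_j/y_j$ ($j\notin I$) are a coframe
on $N$, which we declare orthonormal. Their pull-backs are bounded on $X$,
so fiber integration $q_*$ is continuous for the $L^1$ norms. Choose
smooth functions $\psi_k\ge0$ with compact support in $X\setminus Z$,
increasing to $1$, with $\int_X|d\psi_k|\to0$. The functions
$m_k=q_*(\psi_k\Omega)$ are smooth, have compact support and increase to
$m$. Moreover $dm_k=\pm q_*d(\psi_k\Omega)$ converges in $L^1(N)$.

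Let $\phi\ge0$ be smooth, with $\phi(0)=0$ and $\phi=1$ on
$[c/2,\infty)$. Then $\phi(m_k)\to1$ almost everywhere and
$\int_N|d\phi(m_k)|\to0$. If some $j$ is not in $I$, the volume form of
$N$ has a bounded primitive, since $\omega_j=d(dx_j/y_j)$. Stokes' theorem
then gives $\int_N\phi(m_k)\to0$, which contradicts Fatou's lemma. Thus
$V=\R^s$.

If $\chi(\Gamma)$ is discrete, the part of $M_b$ in each chart $O_i$ lies
in boundedly many fibers of the real analytic map $(y_1,\dots,y_s)$. So
the volume of $M_b\setminus Z$ is uniformly bounded. On $M_b$ we have
$dx_I=J$, whence $m(b)\le C\max_{M_b}|J|$. Therefore almost every fiber
of $q$ meets a fixed compact subset of $X\setminus Z$, and $N$ is compact.

Hence $X^*$ is compact, so $X^*=X$. Also $B$ is complete, so
$B\to\HH^s$ is a covering and therefore an isomorphism. Thus $G$ is a
closed cocompact subgroup of $\Aff^s$ with identity component $\R^s$,
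which gives the last two assertions.
\end{proof}

Discreteness will always come from the following remark.

\smallskip
$(*)$ {\it Integral matrices of given size with eigenvalues in a given
bounded set have only finitely many characteristic polynomials.}

\section{The planar case}

Assume that $\alpha_1\equiv\alpha_2$. On each block we replace $f$ by
$f-\alpha_1$ and put $z=1/f$. Then $z$ is an affine coordinate on almost
every leaf. It vanishes along $T$, and it tends to infinity at infinity
over compact subsets of $U$. It may have poles in exceptional fibers, and
our first task is to remove them. We identify functions on $B$ with their
pull-backs by $\pi$.

\begin{lemma}\label{rouche}
Let $U'\Subset U$ be open and let $K\subset\pi^{-1}(U')$ be compact. If
$\tau:U'\to Q$ is a holomorphic section whose image is far enough from
$K$, then $z/(z\circ\tau)$ is holomorphic near $K$.
\end{lemma}

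\begin{proof}
Since $f$ is injective on almost every fiber, the zeros of $f-f\circ\tau$
outside $\tau(U')$ lie in $\{J\wedge df=0\}$. Let $D$ be one of the
finitely many components of $\{f=0\}\cap\pi^{-1}(U')$ which meet $K$.
Around a generic point of $D$ choose a small polydisc in which $f=z_1^k$
and $J\wedge df\neq0$ outside $D$.

If $\tau$ is far away, it avoids the polydisc and $f\circ\tau$ is
uniformly small. By Rouch\'e's theorem $f-f\circ\tau$ has $k$ zeros on
each $z_1$-disc, and they must all lie on $D$. So $f\circ\tau$ vanishes to
order at least $k$ along $D$. Hence $(f\circ\tau)/f$ is holomorphic near
$K$.
\end{proof}

\begin{proposition}\label{bundle}
There are a holomorphic bundle of affine lines $P\to B$, with an action
of $\Gamma$, and an equivariant holomorphic map $\Phi:\X^*\to P$ over $B$
which is an isomorphism on almost every fiber. Over a dense $G$-invariant
open set $B'\subset B$, the map $\Phi$ is proper and surjective.
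\end{proposition}

\begin{proof}
Fix $b\in B$. Let $U_k$ be the ball of center $b$ and radius $k\epsilon$,
with $\epsilon$ so small that there is a box over $U_4$. The set
$S=\{\gamma\in\Gamma:\gamma b\in U_1\}$ is symmetric and infinite. For
$\gamma\in S$ the section $T_\gamma=\gamma T\gamma^{-1}$ is defined over
$U_3$. Put $z_\gamma=z\circ T_\gamma$. We claim that the polar divisors of
the $z_\gamma$ on $U_1$ have a common upper bound.

By Lemma \ref{proper}, $\pi^{-1}(U_1)$ is covered by translates of a
compact subset of $\X^*$. The elements of $\Gamma$ which are needed lie in
a compact subset of $G$, hence in finitely many sets $S\gamma_i$. So there
is a compact set $K\subset\pi^{-1}(\overline U_2)$, containing
$T(\overline U_2)$, with $\pi^{-1}(U_1)\subset SK$. Call
$\gamma,\delta\in S$ adjacent if $\gamma K$ meets $\delta K$. Since
$\pi^{-1}(U_1)$ is connected, this makes $S$ a connected, locally finite
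graph. Let $K'$ be the union of the translates of $K$ which meet $K$,
intersected with $\pi^{-1}(\overline U_2)$.

Apply Lemma \ref{rouche} to $K'$ and to the sections $T_{\gamma^{-1}}$,
and transport the conclusion by $\gamma$. For $\gamma$ outside a finite
set $S_0\ni1$, we find that the leafwise affine function equal to $0$ on
$T_\gamma$ and to $1$ on $T$ is holomorphic near $\gamma K'$. This function
is $1-z/z_\gamma$. If $\delta$ is adjacent to $\gamma$, then
$T_\delta(U_1)\subset\gamma K'$, so $z_\delta/z_\gamma$ is holomorphic on
$U_1$. Thus the polar divisor does not increase along an edge issuing from
a vertex outside $S_0$. Every polar divisor is therefore bounded by that
of a vertex in $S_0$ or adjacent to it, which proves the claim.

Let $g$ be a local equation of the least upper bound of these divisors.
By Lemma \ref{rouche}, near any given point some $z/z_\gamma$ is
holomorphic. Hence $gz$ is holomorphic. Conversely, suppose that $g'z+g''$
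is holomorphic over an open set, with $g',g''$ meromorphic on the base.
Restricting to the box and to the $T_\gamma$, we see that $g''$, $g'$ and
all $g'z_\gamma$ are holomorphic. So $g$ divides $g'$.

It follows that any two functions $gz$ constructed in this way differ by
an invertible affine transformation with holomorphic coefficients. They
define $P$, $\Phi$ and the action of $\Gamma$. Over $\{g\ne0\}$ the map
$\Phi$ is proper with dense image, hence surjective. The largest open set
$B'$ over which it is proper is $\Gamma$-invariant, and so $G$-invariant.
\end{proof}

In particular $\Gamma$ acts properly on $P|_{B'}$. For the next argument,
compare the study of nonsingular Lie affine foliations in \cite{M-T}.

\begin{lemma}\label{planargroup}
We have $G^0=V=\R^s$, $\dim E=2$, and $m\ge c>0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $k=\dim V$ and $d=\dim\chi(G^0)$. For $b\in B'$ the solvable group
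$\Gamma_0$ acts freely, properly and cocompactly on the contractible
manifold $P|_{G^0b}$, of dimension $k+d+2$. A solvable fundamental group
of a closed aspherical manifold is polycyclic, of Hirsch length equal to
the dimension \cite{Bie}. So the ranks of $\Gamma_0\cap V$ and
$\chi(\Gamma_0)$ add up to $k+d+2$.

The first group contains the commutators $[\gamma_0,\gamma]$,
$\gamma\in\Gamma_0$. So it is dense in $V$ and has rank at least $k+1$.
Suppose that $d>0$. The second group is dense in $\chi(G^0)$, so it has
rank at least $d+1$. Thus $\Gamma_0\cap V\simeq\mathbb Z^{k+1}$, and
$\Gamma_0$ acts on it with eigenvalues $\chi_j$ ($j\in I$) and
$\pm\prod_I\chi_j^{-1}$. By $(*)$, $\chi(\Gamma_0)$ is discrete, which is
absurd. Hence $G^0=V$ and $\dim E=2$.

For almost every $b$, the fiber $M_b$ is a closed manifold in which $Z$
has measure zero, and the map $M_b\to P|_{Vb}/\Gamma_0$ is one-to-one over
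almost every point. This map has therefore odd degree. Its composition
with a homotopy equivalence is homotopic to
$$(x_I,\zeta):M_b\longrightarrow(V\times E)/\Gamma_0,$$
because equivariant maps to $V\times E$ are equivariantly homotopic. So
$(x_I,\zeta)$ is surjective. By \eqref{det} the form
$y_I\,d\zeta_1\wedge d\zeta_2$ is bounded. Hence the volume of the torus
is at most $\int_{M_b}|dx_I\wedge d\zeta_1\wedge d\zeta_2|\le Cm(b)$.
Proposition \ref{criterion} now gives $V=\R^s$.
\end{proof}

Thus $B$ is covered by {\it tubes}, that is, $V$-invariant open sets
isomorphic to tube domains over convex subsets of $\R_+^s$.

\begin{lemma}\label{cocycle}
Let $\mathcal T$ be a tube and $\Lambda\subset\Gamma_0$ a subgroup of
finite index. Every additive cocycle $(c_a)_{a\in\Lambda}$ of smooth
functions on $\mathcal T$ has the form
$$c_a(w)=g(w+a)-g(w)+\ell_y(\zeta(a)),$$
where $g$ is smooth and $\ell_y$ is a linear form on $E$, smooth in $y$.
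The form $\ell$ is unique, and $g$ is unique up to a function of $y$. If
the $c_a$ are holomorphic, then $\ell$ is constant and $g$ can be chosen
holomorphic.
\end{lemma}

\begin{proof}
Let $\eta\neq0$ be a linear form on $V\times E$, integral on $\Gamma_0$.
The forms $\eta\circ\gamma_0^k$ are also integral and nonzero. Since
$\gamma_0$ contracts $V$, we get $c\le\lambda^k\|\eta\|+C^k\|\eta|_E\|$
with $\lambda<1$. Taking $k$ of the order of $\log\|\eta\|$, we obtain
$\|\eta|_E\|\ge c\|\eta\|^{-C}$. The same estimate then holds for forms
integral on $\Lambda$.

The group $\Lambda$ acts freely and properly on $\mathcal T\times E$, so
$c_a=\Psi\circ a-\Psi$ for a smooth function $\Psi$ on that space. The
differential $d_E\Psi$ along $E$ is periodic and $d_E$-closed. Expand it
in Fourier series on $(V\times E)/\Lambda$. The estimate above gives
$d_E\Psi=\ell_y+d_E\Psi_0$ with $\Psi_0$ smooth and periodic. Then
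$g=\Psi-\Psi_0-\ell_y$ is constant along $E$ and is as required.

Uniqueness of $\ell$ follows from the relative density of
$\{\zeta(a):|a|<1\}$, and that of $g$ from the density of $\Lambda$ in $V$.
If the $c_a$ are holomorphic, apply uniqueness to their
$\bar w_j$-derivatives. We find that $\ell$ is constant and that the
coefficients of $\bar\partial g$ depend only on $y$. Being
$\bar\partial$-closed, this form is the $\bar\partial$ of a function of
$y$, which we subtract from $g$.
\end{proof}

\begin{lemma}\label{linear}
There is a subgroup $\Lambda\subset\Gamma_0$ of finite index, normal in
$\Gamma$, such that over every tube $P$ has an affine coordinate $z$ with
$$z\circ a=z+\ell(\zeta(a))\qquad(a\in\Lambda),$$
where $\ell:E\to\C$ is an $\R$-linear isomorphism. This coordinate is
unique up to an affine map with constant coefficients.
\end{lemma}

\begin{proof}
A tube is Stein and contractible, so $P$ is trivial over it. Write the
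action of $a\in\Gamma_0$ as $(w,z)\mapsto(w+a,A_a(w)z+D_a(w))$. By Lemma
\ref{cocycle},
$$\log|A_a(w)|=g(w+a)-g(w)+\ell_y(\zeta(a)).$$

Suppose that $\ell_y\ne0$ at a point $w_0\in B'$. By relative density
there is a sequence $a_k$, bounded in $V$, with increments in a finite
set, such that $\ell_y(\zeta(a_k))\le-k$. Write
$a_k(w_0-a_k,0)=(w_0,z_k)$. Then
$$z_{k+1}-z_k=A_{a_k}(w_0-a_k)\,D_{a_{k+1}-a_k}(w_0-a_{k+1})=O(e^{-k}),$$
which contradicts the properness of the action. Hence $\ell\equiv0$.

The form $dd^cg$ is therefore invariant under $\Gamma_0$, hence under $V$.
Write it as
$$\sum b_{jk}(y)(dx_j\wedge dx_k+dy_j\wedge dy_k)
+\sum b'_{jk}(y)\,dx_j\wedge dy_k,$$
with $b$ skew and $b'$ symmetric. Since it is closed, $b$ is constant and
$b'$ is a Hessian matrix. The matrix $b$ does not depend on $g$ or on the
trivialization. As $B$ is connected, $b$ defines a $\Gamma$-invariant
$2$-form on $V$, which vanishes because $\gamma_0$ contracts $V$. So $g$
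can be chosen pluriharmonic, and we can change the trivialization so that
$|A_a|=1$. Then $a\mapsto A_a$ is a constant unitary character
$\vartheta$.

In two trivializations of this kind, the linear parts of the coordinates
differ by a factor $\mathrm{const}\cdot e^{i\eta(w)}$, with $\eta\in V^*$.
So the class of $\vartheta$ modulo the characters $e^{i\eta}$ is
independent of the tube, and invariant under $\gamma_0$. As $\gamma_0-1$
is invertible on $V$, this class has a $\gamma_0$-invariant
representative. It is trivial on $\Lambda=(\gamma_0-1)\Gamma_0$, which has
finite index and is normal in $\Gamma$.

Now $(D_a)_{a\in\Lambda}$ is a holomorphic cocycle, and Lemma
\ref{cocycle} provides $z$ and $\ell$. By properness $\ell$ is injective.
If $g'z+g''$ is another such coordinate, then $g'$ is $\Lambda$-invariant,
hence constant. The uniqueness in Lemma \ref{cocycle} shows that $g''$ is
constant too.
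\end{proof}

\begin{proposition}\label{planar}
In the planar case there is a bimeromorphic holomorphic map from $X$ to
an Oeljeklaus--Toma manifold of type $(s,1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{linear}, the complex structure induced by $\ell$ on $E$ is
independent of the tube and invariant under $\Gamma$. So
$\sigma(\gamma)\in\C^*$, and the eigenvalues of $\gamma$ on $\Gamma_0$ are
$\chi_1,\dots,\chi_s,\sigma,\bar\sigma$. By \eqref{det} and $(*)$,
$\chi(\Gamma)$ is discrete.

Proposition \ref{criterion} now shows that $\X^*=\X$ and that $B=\HH^s$
is itself a tube. Hence $P=\HH^s\times\C$, and $\Gamma$ acts on it by
affine maps with linear parts $(\chi,\sigma)$. The subgroup
$\Gamma_0=\ker\chi$ acts as a lattice of translations of $\R^s\times\C$,
and $\chi(\Gamma)$ is a lattice in $\R_+^s$. Thus $Y=P/\Gamma$ is a compact
manifold. The map $X\to Y$ induced by $\Phi$ has degree one, so it is
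bimeromorphic.

It remains to identify $Y$. The characteristic polynomial of $\gamma_0$ on
$\Gamma_0$ has the simple roots $\chi_j(\gamma_0)\in(0,1)$. Each
irreducible factor has constant term $\pm1$, so it must vanish at
$\sigma(\gamma_0)$. Hence the polynomial is irreducible, and it defines a
field $\K$ with $s$ real places and one complex place. The space
$\Q\Gamma_0$ is a line over $\K$. After rescaling the coordinates, it is
$\K$ with its standard embedding in $\R^s\times\C$.

The linear parts of $\Gamma$ commute with that of $\gamma_0$ and preserve
$\Gamma_0$. They thus form a subgroup of rank $s$ of $\mathcal O^{*,+}$,
which has finite index by Dirichlet's theorem. Put the origin at the fixed
point of $\gamma_0$ in $\R^s\times\C$. If $a$ is the translation part of
$\gamma$, then $[\gamma_0,\gamma]\in\Gamma_0$ gives
$(\gamma_0-1)a\in\Gamma_0$, so $a\in\K$. Hence $\Gamma$ lies in
$\K\rtimes\mathcal O^{*,+}$ and is commensurable with
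$\mathcal O\rtimes\mathcal O^{*,+}$.
\end{proof}

\section{The cylindrical case}

Assume that $\alpha_1\not\equiv\alpha_2$. Take a block over a ball $U$ on
which $\alpha_1-\alpha_2$ has no zero, and put
$z=(f-\alpha_2)/(f-\alpha_1)$. This function identifies almost every leaf
with $\C^*$ and equals $1$ along $T$. Fix balls
$U''\Subset U'\Subset U$.

We consider elements $\gamma\in\Gamma$ whose distance $|\gamma|$ to the
identity in $G$ is small. Over $U'$, the function $z\circ\gamma$ is a
leafwise constant multiple of $z$ or of $1/z$. The alternative does not
depend on the leaf, since the leafwise ratio
$d\log(z\circ\gamma)/d\log z$ is meromorphic. In the first case call
$\gamma$ {\it even}. Squares and commutators of small elements are even.
For even $\gamma$ put $c_\gamma=\log|z\circ\gamma\circ T|$, so that
\begin{equation}\label{drift}
c_{\gamma\delta}=c_\gamma\circ\delta+c_\delta .
\end{equation}
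By Lemma \ref{ends}, $\inf_{U'}|c_\gamma|\to\infty$ as $\gamma$ leaves
finite subsets of $\Gamma$. In particular, if $\gamma\ne1$ is small
enough, then $c_\gamma$ has constant sign, $|c_\gamma|\ge1$, and
$|c_\gamma|$ is plurisuperharmonic on $U'$.

The next lemma is analogous to the theorem of Caron and Carri\`ere on Lie
flows \cite{C-C}. Its proof starts with a commutator argument of
Zassenhaus type.

\begin{lemma}\label{cylgroup}
We have $G^0=V=\R^s$, $\dim E=1$ and $B=\HH^s$. Moreover $\chi(\Gamma)$
is a lattice in $\R_+^s$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^1(U'')$. A positive superharmonic
function $u$ on $U'$ satisfies $\|u\circ g-u\|\le C|g|\,\|u\|$ for small
$g$, by the Riesz decomposition. Let $\gamma,\delta$ be small and even,
and put $\gamma'=\gamma^{-1}\delta^{-1}\gamma\delta$. Then
$|\gamma'|\le C|\gamma||\delta|$, and \eqref{drift} gives
$$c_{\gamma'}=(c_\gamma\circ\delta-c_\gamma\circ\gamma')
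+(c_\delta-c_\delta\circ\gamma\gamma').$$
Hence
$\|c_{\gamma'}\|\le C(|\delta|\,\|c_\gamma\|+|\gamma|\,\|c_\delta\|)$.
If we iterate $\gamma\mapsto\gamma'$ with $\delta$ fixed, both $|\gamma|$
and $\|c_\gamma\|$ tend to $0$. So we reach the identity after finitely
many steps.

Suppose that $G^0\ne V$. Then $G^0$ projects onto some factor $\Aff$. We
can choose $\gamma,\delta$ so that, in this factor, $\delta$ is not a
translation and does not commute with $\gamma$. The iterated commutators
are then never trivial, a contradiction. Thus $G^0=V$.

Small elements $a\in2\Gamma_0$ are even. By \eqref{drift}, $c_a$ and
$c_{-a}$ have opposite signs. Also $c_a$ and $c_{a'}$ have the same sign
when $a-a'$ lies in a given finite set and $\zeta(a)$ is large. If
$\dim E\ge2$, relative density would allow us to pass from $a$ to $-a$ by
such steps. So $\dim E=1$. For the same reason, when $|\zeta(a)|$ is large
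the sign of $c_a$ depends only on that of $\zeta(a)$.

We now bound $m$ from below. Almost every fiber of $\pi$ is a connected
closed curve. It contains the points $a\tau(b-a)$, where $\tau$ is a local
section and $a\in\Gamma_0$ is small. So $\zeta$ takes all real values on
it. By \eqref{det}, $y_I|d\zeta|$ is bounded on $\X$. Hence, for large $R$,
the set $\{|\zeta|\le R\}$ contains at least $cRy_I$ disjoint unit balls
centered on the curve. By Lelong's inequality the curve has area at least
$cRy_I$ in this set.

Integrate this bound over a unit cube of the orbit $Vb$. The product of
the cube with $[-R,R]$ covers the torus $(V\times E)/\Gamma_0$ at most
$CR$ times. We obtain $m(b)\ge c$ almost everywhere, and so $V=\R^s$ by
Proposition \ref{criterion}. The eigenvalues of $\Gamma$ on $\Gamma_0$ are
the $\chi_j$ and $\pm\prod\chi_j^{-1}$. By $(*)$ the group $\chi(\Gamma)$
is discrete, and the rest of that proposition applies.
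\end{proof}

\begin{lemma}\label{concave}
There is a positive concave function $h$ on $\R_+^s$ such that
$h(\chi(\gamma)y)=\chi_1(\gamma)\cdots\chi_s(\gamma)\,h(y)$ for all
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We claim that, for almost every $t\in U'$, the limit
$$h(t)=\lim|c_a(t)|/|\zeta(a)|\qquad
(a\in2\Gamma_0\setminus\{0\},\ a\to0\text{ in }V)$$
exists, is finite and positive, and locally depends only on
$y=\mathrm{Im}\,t$.

The linear flow along $E$ on $(V\times E)/2\Gamma_0$ is minimal and
ergodic. A small ball $O\subset V$ is a cross-section with bounded return
time. The returns of $x\in O$ correspond to the $a\in2\Gamma_0$ with
$x+a\in O$, and they occur at times $-\zeta(a)$. By \eqref{drift},
$c_a(x+iy)$ is a Birkhoff sum for the first return map. The summand is
integrable, since only finitely many $a$ occur as first returns. If $O$ is
small, it has constant sign and modulus at least $1$. Birkhoff's theorem
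proves the claim.

A change of box replaces $c_a$ by $\pm c_a+g\circ a-g$, where $g$ is the
logarithm of the modulus of a meromorphic function. This does not affect
$h$. So $h$ is defined almost everywhere on $\HH^s$. Conjugating $a$ by
$\gamma$ gives $h\circ\gamma=|\sigma(\gamma)|^{-1}h$, which is the required
identity by \eqref{det}. In particular $h$ is $\Gamma_0$-invariant, and is
globally a function of $y$.

On $U'$ it is an almost everywhere limit of positive plurisuperharmonic
functions. So it agrees almost everywhere with a plurisuperharmonic
function, that is, with a concave function of $y$. No orbit $\R^s+iy$ is
locally contained in the complex hypersurface $\{\alpha_1=\alpha_2\}$.
Hence $h$ is concave near every $y$.
\end{proof}

Together with Proposition \ref{planar}, the following statement completes
the proof of Theorem \ref{main}.

\begin{proposition}
In the cylindrical case $n=2$, and $X$ is a possibly blown up Inoue
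surface.
\end{proposition}

\begin{proof}
The function $h/(y_1\cdots y_s)$ is continuous, positive and invariant
under the lattice $\chi(\Gamma)$. So $h(R,\dots,R)\ge cR^s$. A concave
function grows at most linearly, whence $s=1$.

Now $\chi(\Gamma)$ is infinite cyclic, and $y_1$ is automorphic on the
corresponding covering. Since $\omega_1$ is exact, every irreducible
compact curve of $X$ lifts to a compact curve in a fiber of $w$. By Lemma
\ref{noncompact} such curves cannot cover $X$, so $X$ has algebraic
dimension $0$. Brunella's theorem \cite{Br1} gives the conclusion.
\end{proof}

\end{document}
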